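\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[nobreak]{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\texttt{dist}}
\newcommand{\cost}{\texttt{cost}}
\newcommand{\val}{\texttt{val}}
\newcommand{\rise}{\texttt{rise}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the $n^{1/3}$ Upper Bound for the Directed Flow-Cut Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the flow-cut gap of an $n$-node directed graph is $O(n^{1/3}\log^4 n)$, and also $O(W^{1/2}\log^{9/2} n)$, where $W$ is the total weight of the fractional cut.
This reproves the main theorems of Bodwin and Samborska (2026), for edge and for vertex capacities, with polylogarithmic factors in place of their $n^{o(1)}$.

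The proof keeps their outer loop of random level cuts.
Their path witnesses and charging scheme are replaced by an explicit marking rule, which is analyzed with binary search and Markov's inequality.
The rule accepts general edge weights and never looks at capacities, so no reduction to unit capacities or uniform weights is needed.
\end{abstract}

\section{Introduction}

For one source and one sink, the Min-Cut Max-Flow Theorem says that the cheapest cut costs exactly as much as the largest flow carries.
For a set $P$ of demand pairs, LP duality still equates the largest total flow with the cheapest \emph{fractional} multicut, that is, a weighting of the edges that puts every pair of $P$ at distance at least $1$.
An \emph{integral} multicut, which must disconnect every pair of $P$, can cost more.
The worst-case ratio between the two costs is the \emph{flow-cut gap}.

\begin{table}[h]
\centering
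\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}
\textbf{Flow-Cut Gap} & \textbf{Notes} & \textbf{Citations}\\
\hline
$\Theta(\log n)$ & undirected graphs & \cite{LR99, GVY96}\\
\hline\hline
$\widetilde O(n^{1/2})$ & & \cite{CKR01}\\
$O(\min\{n^{1/2}, W\})$ & & \cite{Gupta03}\\
$\widetilde O(n^{11/23})$ & & \cite{AAC07}\\
$\min\{n^{1/3}, W^{1/2}\}\cdot n^{o(1)}$ & & \cite{BS26}\\
$O(\min\{n^{1/3}\log^4 n,\ W^{1/2}\log^{9/2} n\})$ & & \textbf{this paper}\\
\hline\hline
$\widetilde\Omega(n^{1/7})$ & lower bound & \cite{CK09}
\end{tabular}
\caption{\label{tbl:prior} Bounds for graphs with $n$ nodes and total fractional cut weight $W$. All rows but the first concern directed graphs.}
\end{table}

Table \ref{tbl:prior} lists the main bounds.
The undirected gap is logarithmic \cite{LR99, GVY96}, whereas Chuzhoy and Khanna \cite{CK09} showed that the directed gap is polynomial.
The upper bound $\widetilde O(n^{11/23})$ of Agarwal, Alon, and Charikar \cite{AAC07} stood until Bodwin and Samborska \cite{BS26} lowered it to $n^{1/3+o(1)}$.
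Theirs is the only proof of that bound known to us; other recent work treats restricted graph classes \cite{CJ26, AF26}.
We give a much shorter proof, of a slightly stronger statement.

\begin{mdframed}[backgroundcolor=green!10]
\begin{theorem}[Main Result]\label{thm:main}
With either edge or vertex capacities, every $n$-node directed graph has flow-cut gap $O(n^{1/3}\log^4 n)$.
\end{theorem}
\end{mdframed}

Section \ref{sec:setup} gives the formal statement.
As in \cite{BS26}, the cut is found in randomized polynomial time, is always valid, and meets the cost bound with high probability.

\subsection{The Bound in Terms of Total Weight}

The second theorem of \cite{BS26} bounds the gap by $W^{1/2}n^{o(1)}$, where $W$ is the sum of the weights in a minimum fractional multicut.
We recover this as well.

\begin{mdframed}[backgroundcolor=green!10]
\begin{theorem}\label{thm:weight}
With either edge or vertex capacities, every $n$-node directed instance of total fractional cut weight $W$ has flow-cut gap $O(W^{1/2}\log^{9/2} n)$.
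\end{theorem}
\end{mdframed}

In \cite{BS26} the two theorems are reached through four reductions: from edges to vertices, from $n$ to $W$, to unit capacities, and to uniform weights.
We use none of these.
Both edge bounds come from one argument, with two choices of a single parameter, and the vertex bounds follow by splitting each node into an edge.

\subsection{Consequences for Nearby Problems}

Throughout, we write
$$\beta(n, W) := \min\left\{n^{1/3}\log^4 n,\ W^{1/2}\log^{9/2} n\right\}.$$

\paragraph{Multicut Approximation.}
Solving the multicut LP and rounding its solution gives the following.

\begin{mdframed}[backgroundcolor=green!10]
\begin{corollary}
Minimum-cost directed multicut, on edges or on vertices, has a randomized polynomial-time $O(\beta(n,W))$-approximation.
\end{corollary}
\end{mdframed}

\paragraph{Weak Low-Diameter Decompositions.}
A \emph{weak low-diameter decomposition}, or \emph{random quasipartition} \cite{MSS18}, with scale $\Delta$ and loss $\ell$ is a random edge set that always disconnects all pairs at distance at least $\Delta$, and that contains each edge $e$ with probability at most $\ell\cdot w(e)/\Delta$.
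Bodwin and Samborska derive one from their gap bound by multiplicative weights.
Our algorithm outputs one directly: the next statement is Lemma \ref{lem:main} applied to the weights $w/\Delta$.

\begin{mdframed}[backgroundcolor=green!10]
\begin{corollary}
At every scale $\Delta>0$, every $n$-node directed graph $(V,E,w)$ has a weak low-diameter decomposition with loss $O(\beta(n, w(E)/\Delta))$.
\end{corollary}
\end{mdframed}

\subsection{Organization}

Section \ref{sec:setup} reduces the edge theorems to a main lemma, and Section \ref{sec:intuition} explains the idea of its proof and what is borrowed from earlier work.
Section \ref{sec:alg} gives the algorithm and proves its correctness, and Section \ref{sec:size} bounds the probability of cutting an edge.
Both rely on one gray-boxed lemma, which is proved in Section \ref{sec:thin}.
Section \ref{sec:vertex} treats vertex cuts.

\section{Proof of Main Results}

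\subsection{Setup, Notation, and Formal Statements}\label{sec:setup}

Let $G=(V,E)$ be a directed graph with $n\ge 2$ nodes.
All paths are simple, and all weights and costs (capacities) are nonnegative.
A weight or cost function applied to a set or a path denotes the sum over its elements.
We write $z_+ := \max\{z,0\}$.

\paragraph{The Edge Theorems.}
Let $w$ and $\cost$ be functions on $E$, and let $W := w(E)$.
Call $(s,t)$ a \emph{demand pair} if $\dist_w(s,t)\ge 1$.
Call $X\subseteq E$ a \emph{cut} if it meets every $s\leadsto t$ path of every demand pair $(s,t)$.
The claim is that there is a cut with
\begin{equation}\label{eq:goal}
\cost(X)\le O(\beta(n,W))\cdot\langle\cost,w\rangle,
\qquad\text{where } \langle\cost,w\rangle := \sum_{e\in E}\cost(e)\,w(e).
\end{equation}
The bounds on the gap are the case where $w$ is a minimum fractional multicut.

\paragraph{The Vertex Theorems.}
Here $w$ and $\cost$ are functions on $V$, and $W := w(V)$.
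A pair $(s,t)$ is a demand pair if the internal nodes of every $s\leadsto t$ path have total weight at least $1$, and a cut $X\subseteq V$ must contain an internal node of each such path.
The claim is again \eqref{eq:goal}, with the sum taken over $V$.

\paragraph{A Statement Without Costs.}
Both claims will follow from this lemma.

\begin{mdframed}[backgroundcolor=gray!10]
\begin{lemma}[Main Lemma]\label{lem:main}
Given $G$ and edge weights $w$, one can sample in expected polynomial time a set $X\subseteq E$ that is always a cut, never contains an edge of weight $0$, and satisfies
$$\Pr[e\in X]\le O(\beta(n,W))\cdot w(e)\qquad\text{for every } e\in E.$$
\end{lemma}
\end{mdframed}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weight} for edges, assuming Lemma \ref{lem:main}]
By linearity, \eqref{eq:goal} holds in expectation, so some cut satisfies it.
To find one in worst-case polynomial time, stop the sampler at four times its expected time bound.
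By Markov's inequality, with probability at least $1/2$ it finishes and returns a cut of at most four times the expected cost.
Output the cheapest result of $O(\log n)$ independent runs.
If no run finishes, output all edges of positive weight, which also form a cut.
\end{proof}

If $W<1$, then no demand pair is joined by a path, and $X=\emptyset$ proves Lemma \ref{lem:main}.
So assume $W\ge1$, and fix the parameters
$$\lambda := \lfloor\log_2 n\rfloor+1,\qquad
k := \left\lceil\min\left\{n^{1/3},\ (8\lambda W)^{1/2}\right\}\right\rceil,\qquad
\delta := \frac{1}{8\lambda k},\qquad
K := \frac{16\lambda^2}{\delta}=128\lambda^3k.$$
We have $k^3\ge n$ or $k^2\ge 8\lambda W$, and in either case
\begin{equation}\label{eq:k}
\min\{n\delta,\ W\}\le k^3\delta.
\end{equation}

\subsection{Intuition for the Proof of Lemma \ref{lem:main}}\label{sec:intuition}

We start from the framework of Bodwin and Samborska \cite{BS26}, which builds on Gupta's algorithm \cite{Gupta03}.
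They keep a separate fractional cut for each demand pair, and repeatedly cut at a random distance from the source of a random pair.
Two nodes that are still connected after $N$ such cuts are unlikely to be separated by one more: the probability is $O(\log n/N)$.
They show that, for large enough $N$, this forces cheaper fractional cuts to exist, and they begin a new \emph{epoch} with those.
The epochs, the $\val$ function that measures the separation probability, and the union bound in Lemma \ref{lem:attempt} are all taken from their paper.

Most of their effort goes into showing that the cheaper cuts exist.
Assuming that they do not, they extract a large system of paths, select a base path by Cauchy--Schwarz, and run a charging scheme against it to find a connected pair that is too easy to separate.
This is the step that we replace.

\paragraph{Writing Down the Cheaper Cuts.}
Choose at most $k^2$ chains of the reachability order so that every path has little weight outside them.
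Suppose that the distance from a source $s$ grows by much more than $k\delta$ along some path.
Then either it grows by more than $2\delta$ between two nodes of one chain, or the path visits more than $k$ chains at nodes that are much farther from $s$ than its start.
Either event can be detected by comparing single nodes with $O(\log n)$ fixed nodes per chain.
We mark a node for $s$ when such a test fires, and we let $s$ keep only the weights at its marked nodes.
By Markov's inequality, each node is marked for few sources.

This explicit rule is the new ingredient.
Its guarantee holds node by node, so costs play no role.
It also never increases a weight, whereas the growth of weights is the source of the $n^{o(1)}$ factor in \cite{BS26}.

\paragraph{Sources of the Tools.}
The two events above correspond to the close-pair and triangle cases of \cite{BS26}, where two-hop shortcuts are used along the base path.
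A maximal family of disjoint chains, the first reachable node of a chain, and skipping ahead within each chain are the tools of Kogan and Parter's shortcut construction \cite{KP22}; see also the chain decomposition of Grandoni et al.~\cite{GILPU21}.
The comparison of two binary searches in Lemma \ref{lem:search} is the argument behind the sortedness test of Erg\"un et al.~\cite{EKKRV00}; see \cite{BGJRW09} for its link to two-hop shortcuts.
Everything that we need is proved below.

\subsection{Main Algorithm}\label{sec:alg}

Below, $H$ is a subgraph of $G$ on the full node set $V$, and $\Pr_s$ and $\E_s$ refer to a uniformly random source $s\in V$.

\begin{definition}[Potentials, $\val$, Level Cuts]
A \emph{potential} on $H$ is a function $f:V\to[0,1]$ with $f(v)-f(u)\le w(u,v)$ for every edge $(u,v)$ of $H$.
Given a potential $f_s$ for each $s\in V$, let
$$\val(x,y) := \E_s\big[(f_s(y)-f_s(x))_+\big].$$
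A \emph{random level cut} chooses $s\in V$ and $\theta\in[0,1)$ uniformly and independently, and consists of the edges $(u,v)$ of $H$ with $f_s(u)\le\theta<f_s(v)$.
\end{definition}

The event $f_s(x)\le\theta<f_s(y)$ has probability exactly $\val(x,y)$.
When it occurs, the level cut meets every $x\leadsto y$ path in $H$.

For $A\subseteq V$, let $w_A$ be the weighting that keeps only the edges whose head is in $A$.
That is, $w_A(u,v):=w(u,v)$ if $v\in A$, and $w_A(u,v):=0$ otherwise.
The algorithm uses the following subroutine.

\begin{mdframed}[backgroundcolor=gray!10]
\begin{lemma}[Marking Lemma]\label{lem:thin}
Suppose that every edge of $H$ has weight at most $\delta$, that $\{f_s\}_{s\in V}$ are potentials on $H$, and that $\val(x,y)\le\eps$ whenever $x$ reaches $y$ in $H$.
Then one can compute in polynomial time sets $A_s\subseteq V$, for $s\in V$, such that:
\begin{enumerate}
\item[(a)] $\Pr_s[x\in A_s]\le 4\lambda\eps/\delta$ for every node $x$;
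\item[(b)] $w_{A_s}(\pi)\ge f_s(b)-f_s(a)-7k\delta$ for all nodes $s,a,b$ and every $a\leadsto b$ path $\pi$ in $H$.
\end{enumerate}
\end{lemma}
\end{mdframed}

Each epoch halves the bound on how many sources use a node, so the next epoch can afford twice as many level cuts.

\begin{mdframed}[backgroundcolor=blue!10]
\textbf{Algorithm.}
Let $H$ be $G$ without its edges of weight greater than $\delta$, and let $A_s\gets V$ for all $s\in V$.
For each epoch $i=0,1,\dots,\lambda-1$, set $N:=2^iK$ and $\eps:=2\lambda/N$, and do the following.
\begin{enumerate}
\item For all $s,v\in V$, let $f_s(v)$ be the minimum of $1$ and the distance from $s$ to $v$ in $H$ under $w_{A_s}$.
\item Let $Y$ be the union of $N$ independent random level cuts.
If some $x$ reaches some $y$ in $H\setminus Y$ and $\val(x,y)>\eps$, discard $Y$ and attempt this step again.
Otherwise set $H\gets H\setminus Y$.
\item Replace the sets $\{A_s\}$ by those that Lemma \ref{lem:thin} gives for $H$, $\{f_s\}$, and $\eps$.
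\end{enumerate}
After the last epoch, return $X:=E\setminus E(H)$.
\end{mdframed}

By the triangle inequality, the functions defined in Step 1 satisfy
\begin{equation}\label{eq:lip}
f_s(v)-f_s(u)\le w_{A_s}(u,v)\le w(u,v)\qquad\text{for every edge $(u,v)$ of $H$.}
\end{equation}
So they are potentials, both before and after Step 2, and Lemma \ref{lem:thin} does apply in Step 3.

\begin{lemma}[Invariant]\label{lem:inv}
For $0\le i\le\lambda$, once $i$ epochs have been completed:
\begin{enumerate}
\item[(a)] $\Pr_s[x\in A_s]\le 2^{-i}$ for every node $x$;
\item[(b)] $w_{A_s}(\pi)\ge 1-7ik\delta$ for every demand pair $(s,t)$ and every $s\leadsto t$ path $\pi$ in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts hold for $i=0$, when $A_s=V$.
Suppose that they hold at the start of epoch $i$.
By Lemma \ref{lem:thin}(a), the new sets satisfy
$$\Pr_s[x\in A_s]\le\frac{4\lambda\eps}{\delta}=\frac{8\lambda^2}{2^iK\delta}=2^{-(i+1)}.$$
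For a demand pair $(s,t)$, Step 1 gives $f_s(s)=0$ and $f_s(t)\ge1-7ik\delta$.
So Lemma \ref{lem:thin}(b) gives part (b) for $i+1$.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
The returned set $X$ is a cut.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:inv} with $i=\lambda$.
Since $2^{-\lambda}<1/n$, part (a) says that every $A_s$ is empty.
A surviving path $\pi$ for a demand pair $(s,t)$ would then have $0=w_{A_s}(\pi)\ge1-7\lambda k\delta=1/8$, by part (b).
\end{proof}

\subsection{Bounding Cut Probabilities}\label{sec:size}

\begin{lemma}\label{lem:attempt}
Each attempt at Step 2 succeeds with probability at least $1/2$.
\end{lemma}
\begin{proof}
If $\val(x,y)>\eps$, then $x$ reaches $y$ in $H\setminus Y$ with probability at most $(1-\val(x,y))^N\le e^{-\eps N}=e^{-2\lambda}$.
There are $n^2<2^{2\lambda}$ pairs and $\lambda\ge2$, so the attempt fails with probability at most $(2/e)^4<1/2$.
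\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}, assuming Lemma \ref{lem:thin}]
The output is a cut by Lemma \ref{lem:correct}.
The expected running time is polynomial, by Lemma \ref{lem:attempt} and because $N\le nK$.
By \eqref{eq:lip}, no level cut contains an edge of weight $0$.

Fix the state at the start of epoch $i$, and an edge $e=(u,v)$ of $H$.
By \eqref{eq:lip} and Lemma \ref{lem:inv}(a), one random level cut contains $e$ with probability
$$\val(u,v)\le\E_s[w_{A_s}(e)]\le2^{-i}w(e).$$
So one attempt at Step 2 puts $e$ in $Y$ with probability at most $Kw(e)$.
The accepted $Y$ is distributed as one attempt conditioned on success, so it contains $e$ with probability at most $2Kw(e)$.
Summing over the epochs gives
$$\Pr[e\in X]\le2\lambda K\,w(e)=256\lambda^4k\,w(e)=O(\beta(n,W))\cdot w(e).$$
This bound also covers the edges removed at the start, since for them $Kw(e)>K\delta\ge1$.
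\end{proof}

\subsection{Proof of Lemma \ref{lem:thin}}\label{sec:thin}

Write $x\preceq y$ if $x$ reaches $y$ in $H$.
This relation is reflexive and transitive; we do not assume that $H$ is acyclic.
A \emph{chain} is a set of nodes that can be listed as $q_1\preceq q_2\preceq\dots\preceq q_r$, and we fix one such listing for each chain that we use.

Let $\mu(v)$ be the largest weight of an edge of $H$ entering $v$, or $0$ if there is none.
Then $\mu(V)\le\min\{n\delta,W\}\le k^3\delta$ by \eqref{eq:k}.
Let $\cQ$ be a maximal family of disjoint chains $Q$ with $\mu(Q)\ge k\delta$, and call their nodes \emph{covered}.
Then $|\cQ|\le k^2$.
The uncovered nodes of a path form a chain, so by maximality
\begin{equation}\label{eq:left}
\text{the uncovered nodes of any path in $H$ have total $\mu$-weight less than $k\delta$.}
\end{equation}
The family $\cQ$ can be built greedily in polynomial time, since a heaviest chain of unused nodes is found by dynamic programming over the strongly connected components of $H$.

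The next lemma bounds the increase of $f_s$ from any node into a chain by two terms, one for each endpoint.

\begin{lemma}[Binary Search]\label{lem:search}
For any chain $Q$, one can compute in polynomial time numbers $\gamma_s(x,Q)\ge0$, for $s,x\in V$, such that $\E_s[\gamma_s(x,Q)]\le2\lambda\eps$ for every $x$, and
\begin{equation}\label{eq:two}
f_s(y)-f_s(x)\le\gamma_s(x,Q)+\gamma_s(y,Q)\qquad\text{whenever } x\preceq y \text{ and } y\in Q.
\end{equation}
\end{lemma}
\begin{proof}
The nodes of $Q$ reachable from $x$ form a suffix of the list.
Look for the start of this suffix by binary search: probe the middle node $h$, continue with the nodes before $h$ if $x\preceq h$ and with those after $h$ otherwise, and stop when no nodes remain.
Let $B(x)$ be the set of probed nodes.
Then $|B(x)|\le\lambda$, and $B(x)$ contains the first node of $Q$ reachable from $x$, if there is one.

Let $\rise_s(p,q):=(f_s(q)-f_s(p))_+$ if $p\preceq q$, and $\rise_s(p,q):=0$ otherwise.
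By the hypothesis of Lemma \ref{lem:thin}, $\E_s[\rise_s(p,q)]\le\eps$ for all $p,q$.
So the quantity
$$\gamma_s(x,Q):=\sum_{h\in B(x)}\big(\rise_s(x,h)+\rise_s(h,x)\big)$$
has expectation at most $2\lambda\eps$.

Now let $x\preceq y$ with $y\in Q$.
It suffices to find $h\in B(x)\cap B(y)$ with $x\preceq h\preceq y$, since then $f_s(y)-f_s(x)\le\rise_s(x,h)+\rise_s(h,y)$.
The searches for $x$ and $y$ make the same probes until they first receive different answers.
\begin{itemize}
\item Suppose that this happens at a probe $h$.
As $x$ reaches everything that $y$ reaches, we have $x\preceq h$ and $y\not\preceq h$.
Since $h$ and $y$ lie in the same chain, $h\preceq y$.
\item Suppose that it never happens, so $B(x)=B(y)$.
Let $h\in B(y)$ be the first node of $Q$ reachable from $y$.
Then $x\preceq y\preceq h$, and $h\preceq y$ because $h$ is listed no later than $y$.\qedhere
\end{itemize}
\end{proof}

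\begin{mdframed}[backgroundcolor=blue!10]
\textbf{Marking Rule.}
Put a node $x$ in $A_s$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] $x$ lies in a chain $Q\in\cQ$ with $\gamma_s(x,Q)>\delta$;
\item[(ii)] more than $k$ chains $Q\in\cQ$ have $\gamma_s(x,Q)>k\delta$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Lemma \ref{lem:thin}(a)]
Fix $x$.
It lies in at most one chain of $\cQ$, so by Markov's inequality, (i) holds with probability at most $2\lambda\eps/\delta$.
Condition (ii) implies $\sum_{Q\in\cQ}\gamma_s(x,Q)>k^2\delta$, and this sum has expectation at most $k^2\cdot2\lambda\eps$.
So (ii) also holds with probability at most $2\lambda\eps/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thin}(b)]
Fix $s$ and an $a\leadsto b$ path $\pi$ in $H$.
Call a node of $\pi$ \emph{free} if it is covered and not in $A_s$.
If there is no free node, then $f_s(b)-f_s(a)\le w(\pi)\le w_{A_s}(\pi)+k\delta$ by \eqref{eq:left}, and we are done.

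Otherwise, let $u$ be the first free node, and call $Q\in\cQ$ \emph{steep} if $\gamma_s(u,Q)>k\delta$.
Since $u$ fails (ii), at most $k$ chains are steep.
Divide the free nodes into at most $k+1$ groups: one for each steep chain, and one \emph{flat} group for all remaining free nodes.
Since $u$ fails (i), its own chain is not steep, so $u$ is in the flat group.

Walk along $\pi$ from $a$ to $b$.
On reaching a free node, jump to the last node of $\pi$ in the same group (possibly the same node), and then continue along the next edge of $\pi$, if any.
There is at most one jump per group, and the jump in the flat group starts at $u$.
The difference $f_s(b)-f_s(a)$ is the sum of the changes in $f_s$ over all jumps and all traversed edges.

For the jumps we use \eqref{eq:two}, together with the fact that a free node $y$ in a chain $Q\in\cQ$ has $\gamma_s(y,Q)\le\delta$.
\begin{itemize}
\item The jump from $u$ ends in a chain that is not steep, so it raises $f_s$ by at most $k\delta+\delta$.
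\item Each other jump joins two free nodes of the same chain, so it raises $f_s$ by at most $2\delta$.
These jumps contribute at most $2k\delta$ in total.
\end{itemize}
A traversed edge raises $f_s$ by at most its weight.
We sort these edges by their heads.
\begin{itemize}
\item Edges entering $A_s$ contribute at most $w_{A_s}(\pi)$.
\item Edges entering uncovered nodes contribute at most $k\delta$, by \eqref{eq:left}.
\item Each edge entering a free node is followed by a jump, so these edges contribute at most $(k+1)\delta$.
\end{itemize}
Altogether, $f_s(b)-f_s(a)\le w_{A_s}(\pi)+(5k+2)\delta\le w_{A_s}(\pi)+7k\delta$.
\end{proof}

\section{Reducing Vertex Cuts to Edge Cuts}\label{sec:vertex}

It remains to apply the standard node-splitting reduction (see, e.g., \cite{Gupta03, CK09}).

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weight} for vertices]
Replace each node $v$ by an edge $(v^-,v^+)$ of weight $w(v)$ and cost $\cost(v)$.
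Replace each edge $(u,v)$ by an edge $(u^+,v^-)$ of weight and cost $0$.
The new graph has $2n$ nodes, and the same values of $W$ and $\langle\cost,w\rangle$.
Let $X'$ be the edge cut found for it in Section \ref{sec:setup}.
Since $X'$ has no edge of weight $0$, it equals $\{(v^-,v^+) : v\in X\}$ for a set $X\subseteq V$ of the same cost.
As $\beta(2n,W)=O(\beta(n,W))$, the bound \eqref{eq:goal} carries over from $X'$ to $X$.

Let $(s,t)$ be a demand pair of the vertex instance, so that $s\ne t$.
The $s\leadsto t$ paths correspond to the $s^+\leadsto t^-$ paths of the new graph, and the new path uses $(v^-,v^+)$ exactly when $v$ is an internal node of the old one.
Hence $(s^+,t^-)$ is a demand pair of the edge instance.
So $X'$ meets every $s^+\leadsto t^-$ path, and $X$ contains an internal node of every $s\leadsto t$ path.
\end{proof}

\end{document}
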